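\documentclass[amsthm]{elsart}

\usepackage{amsmath}

\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\shuffle}{\mathbin}{cyrletters}{"78}

\newcommand{\Ainf}{$A_\infty$}
\newcommand{\Cinf}{$C_\infty$}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbf{K}}
\renewcommand{\o}{\otimes}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\begin{frontmatter}

\title{Transferring \Cinf-structures by cancellation at one vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a direct proof of the theorem of Cheng and Getzler that the
  planar tree formula for homotopy transfer preserves \Cinf-structures.
  When the formula is evaluated on a shuffle product, its terms fall
  into classes, and each class sums to zero by one shuffle relation at
  one vertex. The proof uses no induction on the arity, no coproduct and
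  no auxiliary lemma.
\end{abstract}

\end{frontmatter}

\subsection*{Contractions and \Ainf-algebras}

We work over a field $\K$ of any characteristic, with the sign and
grading conventions of Cheng and Getzler \cite{CG}. We write $|a|$ for
the degree of $a$.

\begin{defn}
  Let $f:A\to B$ and $g:B\to A$ be morphisms of cochain complexes, and
  let $H:A\to A$ have degree $-1$. The triple $(f,g,H)$ is a contraction
  from $A$ to $B$ if $fg=1_B$ and $gf-1_A=d_AH+Hd_A$.
\end{defn}

No side conditions are imposed on $H$.

\begin{defn}
  An \Ainf-structure on $A$ is a sequence of maps $m_n^A:A^{\o n}\to A$
  of degree $1$, beginning with $m_1^A=d_A$, which satisfy
  \begin{equation*}
    \sum_{i+k+j=n} m^A_{i+1+j}\circ(1^{\o i}\o m_k^A\o 1^{\o j}) = 0 .
  \end{equation*}
  An \Ainf-morphism from $B$ to $A$ is a sequence of maps
  $G_n:B^{\o n}\to A$ of degree $0$ which satisfy
  \begin{multline*}
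    \sum_{i+k+j=n} G_{i+1+j}\circ(1^{\o i}\o m_k^B\o 1^{\o j}) \\
    = \sum_k \sum_{n_1+\dots+n_k=n}
    m_k^A\circ(G_{n_1}\o\dots\o G_{n_k}) .
  \end{multline*}
  In these equations, $i,j\ge0$ and all other indices are positive.
\end{defn}

\subsection*{Planar trees as bracketed words}

It will be convenient to write a planar tree on a line.

\begin{defn}
  A bracketed word is either a letter, or an expression
  $[Z_1\dots Z_k]$ in which $k\ge2$ and each $Z_i$ is a bracketed word.
  The $Z_i$ are the entries of the displayed pair of brackets.
\end{defn}

Thus a bracketing of the word $b_1\dots b_n$ is a rooted planar tree
with $n$ tails and at least two inputs at each internal vertex. The
letters are the tails, the pairs of brackets are the internal vertices,
and the entries of a pair are the branches at that vertex.

Suppose given an \Ainf-algebra $A$ and a contraction $(f,g,H)$ from $A$
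to $B$. A bracketed word $W$ whose letters are homogeneous elements of
$B$ is evaluated as follows. For a letter $b$, put $G(b)=g(b)$, and for
$W=[Z_1\dots Z_k]$, put
\begin{align*}
  G(W) &= H\,m_k^A\bigl(G(Z_1),\dots,G(Z_k)\bigr) \in A , \\
  m(W) &= f\,m_k^A\bigl(G(Z_1),\dots,G(Z_k)\bigr) \in B .
\end{align*}
For instance,
\begin{equation*}
  m\bigl([[b_1b_2]b_3b_4]\bigr)
  = f\,m_3^A\bigl(H\,m_2^A(gb_1,gb_2),gb_3,gb_4\bigr) .
\end{equation*}
The maps $g$ and $Hm_k^A$ have degree $0$. For this reason, no Koszul
signs arise in evaluating a tree, and
\begin{equation}
  \label{degree}
  |G(W)| = \text{the sum of the degrees of the letters of $W$} .
\end{equation}

The \Ainf-structure that we study is the following one
(\cite{KS}, Sect.\ 6.4; see Markl \cite{Markl:transfer} for a treatment
without side conditions).

\begin{thm}[Kontsevich and Soibelman]
  \label{KS}
  Put $m_1^B=d_B$ and $G_1=g$, and for $n>1$, put
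  \begin{align}
    \label{trees}
    m_n^B(b_1,\dots,b_n) &= \sum_W m(W) , &
    G_n(b_1,\dots,b_n) &= \sum_W G(W) ,
  \end{align}
  where $W$ runs over the bracketings of $b_1\dots b_n$. Then $(m_n^B)$
  is an \Ainf-structure on $B$, and $(G_n)$ is an \Ainf-morphism from
  $B$ to $A$.
\end{thm}

\subsection*{Shuffles and \Cinf-algebras}

A shuffle of two words $x_1\dots x_p$ and $y_1\dots y_q$ is an
arrangement $w$ of their $p+q$ letters in which the $x_i$ keep their
order and the $y_j$ keep theirs. The letters are always treated as
distinct symbols, even if they stand for equal elements. When they stand
for homogeneous elements of a graded vector space, we read words as
tensors, and the shuffle product is
\begin{align}
  \label{shuffle}
  x_1\dots x_p\shuffle y_1\dots y_q &= \sum_w (-1)^{\eps(w)}\,w , &
  \eps(w) &= \sum_{\substack{y_j\text{ precedes}\\ x_i\text{ in }w}}
  |x_i|\,|y_j| ,
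\end{align}
where $w$ runs over the shuffles.

\begin{defn}[Kadeishvili \cite{Kadeishvili}]
  An \Ainf-algebra $A$ is a \Cinf-algebra if
  \begin{equation*}
    m^A_{p+q}(x_1\dots x_p\shuffle y_1\dots y_q) = 0
  \end{equation*}
  for all $p,q>0$ and all homogeneous $x_i,y_j\in A$. An \Ainf-morphism
  between \Cinf-algebras is a \Cinf-morphism if its components satisfy
  the same equations.
\end{defn}

\subsection*{Cancellation at one vertex}

The following is Theorem 12 of \cite{CG}, together with the assertion
about $(G_n)$ obtained in its proof. Markl \cite{Markl} had earlier
treated transfer from a differential graded commutative algebra to its
cohomology.

\begin{thm}[Cheng and Getzler]
  \label{main}
  Let $A$ be a \Cinf-algebra, and let $(f,g,H)$ be a contraction from
  $A$ to $B$. Then the \Ainf-structure $(m_n^B)$ of Theorem~\ref{KS} is
  a \Cinf-structure, and $(G_n)$ is a \Cinf-morphism.
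\end{thm}

The idea is to find, in each tree, the first vertex at which the two
shuffled words meet, and to sum over the ways of shuffling its branches.

\begin{proof}
  Fix homogeneous elements $x_1,\dots,x_p$ and $y_1,\dots,y_q$ of $B$,
  with $p,q>0$. Colour the letters $x_i$ red and the letters $y_j$ blue.
  By \eqref{trees} and \eqref{shuffle},
  \begin{equation}
    \label{sum}
    m^B_{p+q}(x_1\dots x_p\shuffle y_1\dots y_q)
    = \sum_{W\in S} (-1)^{\eps(W)}\,m(W) ,
  \end{equation}
  where $S$ is the set of all bracketings of all shuffles of the two
  words, and $\eps(W)$ is computed by ignoring the brackets.

  Call a pair of brackets \emph{mixed} if it encloses letters of both
  colours; the outermost pair is always mixed. The \emph{pivot} of
  $W\in S$ is the mixed pair which closes first, reading from left to
  right. Displaying the pivot, write
  \begin{equation*}
    W = \alpha\,[Z_1\dots Z_k]\,\beta ,
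  \end{equation*}
  where $\alpha$ and $\beta$ are strings of letters and brackets,
  possibly empty. No entry $Z_i$ contains both colours, since its own
  brackets would then be mixed and would close earlier. Hence
  $Z_1\dots Z_k$ is a shuffle of its red entries $X_1\dots X_r$ and its
  blue entries $Y_1\dots Y_s$, with $r,s>0$. Partition $S$ into classes
  according to the data
  \begin{equation*}
    (\alpha,\;\beta,\;X_1\dots X_r,\;Y_1\dots Y_s) .
  \end{equation*}

  The class of $W$ consists of the words
  $W_\sigma=\alpha\,[\sigma]\,\beta$, one for \emph{every} shuffle
  $\sigma$ of $X_1\dots X_r$ and $Y_1\dots Y_s$. Indeed, $W_\sigma$ lies
  in $S$, because the letters of each colour are in the same order as in
  $W$. Its pivot is the displayed pair, because a pair which closes
  earlier lies wholly in $\alpha$ or wholly in one entry, and so is
  unmixed, as it was in $W$.

  We now sum \eqref{sum} over this class. For any of these shuffles
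  $\sigma=Z_1\dots Z_k$, we have
  \begin{equation*}
    m(W_\sigma) = L\bigl(m_k^A(G(Z_1),\dots,G(Z_k))\bigr) ,
  \end{equation*}
  where $L:A\to B$ performs the rest of the evaluation. The map $L$
  depends only on $\alpha$ and $\beta$. It is linear, being composed of
  $f$, $H$, and operations $m_\ell^A$ with all arguments but one fixed.

  As for the sign, compare $W_\sigma$ with
  $W_0=\alpha\,[X_1\dots X_rY_1\dots Y_s]\,\beta$. Two letters occur in
  opposite orders in these words exactly when one lies in some $X_i$ and
  the other in some $Y_j$ preceding $X_i$ in $\sigma$. By
  \eqref{degree},
  \begin{equation*}
    \eps(W_\sigma) = \eps(W_0)
    + \sum_{\substack{Y_j\text{ precedes}\\ X_i\text{ in }\sigma}}
    |G(X_i)|\,|G(Y_j)| .
  \end{equation*}
  The contribution of the class to \eqref{sum} is therefore
  \begin{equation*}
    (-1)^{\eps(W_0)}\,L\Bigl(m^A_{r+s}\bigl(G(X_1)\dots G(X_r)\shuffle
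    G(Y_1)\dots G(Y_s)\bigr)\Bigr) ,
  \end{equation*}
  which is zero because $A$ is a \Cinf-algebra. Thus \eqref{sum}
  vanishes. Replacing the outermost map $f$ by $H$ gives the same
  conclusion for $G_{p+q}$.
\end{proof}

\begin{exmp}
  The nine terms of $m_3^B(x_1x_2\shuffle y)$ form four classes, listed
  here one to a row with the pivots underlined:
  \begin{equation*}
    \begin{array}{l@{\qquad}l@{\qquad}l}
      \underline{[x_1x_2y]} & \underline{[x_1yx_2]} &
      \underline{[yx_1x_2]} \\[3pt]
      \underline{[[x_1x_2]y]} & \underline{[y[x_1x_2]]} & \\[3pt]
      {[x_1\underline{[x_2y]}]} & {[x_1\underline{[yx_2]}]} & \\[3pt]
      {[\underline{[x_1y]}x_2]} & {[\underline{[yx_1]}x_2]} &
    \end{array}
  \end{equation*}
  The first row cancels by a shuffle relation for $m_3^A$, and each of
  the others by the shuffle relation for $m_2^A$.
\end{exmp}

\begin{rem}
  The proof of Cheng and Getzler converts \eqref{trees} into a recursion
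  and argues by induction on the arity. It rests on a description of the
  iterated deconcatenations of a shuffle product (\cite{CG}, Lemma 13),
  which is stated there without proof. Bandiera and Sch\"atz
  (\cite{BS}, Appendix B) give another proof, using the shuffle
  bialgebra structure of the tensor coalgebra and a characterization of
  bialgebra morphisms by their Taylor coefficients. There are also
  transfer theorems for general Koszul operads (Loday and Vallette
  \cite{LV}, Sect.\ 10.3; Berglund \cite{Berglund}), which in this case
  use the cooperad of Lie coalgebras. Each of these routes needs, in
  some form, the compatibility of shuffles with deconcatenation. The
  proof above does without it: the entries of the pivot each have one
  colour, so no shuffle product ever has to be cut into pieces.
\end{rem}

\begin{rem}
  The idea of cancelling planar trees by the symmetry of a vertex is
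  familiar in gauge theory. Bern, Dixon, Dunbar and Kosower \cite{BDDK}
  cancel colour-ordered Feynman diagrams by antisymmetry at cubic
  vertices, and in triples at quartic vertices. Weinzierl
  \cite{Weinzierl} derives the Kleiss--Kuijf relations in this way,
  after reducing to cubic vertices. Our proof is a version of that
  cancellation for graded operations of all arities, in which the choice
  of pivot ensures that every term is cancelled exactly once.
\end{rem}

\subsection*{Applications}

The cancellation uses neither the \Ainf-relations nor the equations of a
contraction, and it involves no division. Moreover, the trees in one
class differ only in the order of the branches at one vertex, so they
have the same underlying non-planar rooted tree. The same proof
therefore gives the following refinement.

\begin{prop}
  Let $A$ and $B$ be graded modules over a commutative ring. Let
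  $m_k^A:A^{\o k}\to A$, $k\ge2$, be maps of degree $1$ which vanish on
  shuffle products, and let $f:A\to B$, $g:B\to A$ and $H:A\to A$ be any
  linear maps of degrees $0$, $0$ and $-1$. If the sums \eqref{trees}
  are restricted to the planar trees with a given underlying rooted
  tree, the resulting operations vanish on shuffle products.
\end{prop}

Finally, we recall the application for which Cheng and Getzler proved
Theorem~\ref{main}. Let $A^\bullet$ be a cosimplicial differential
graded commutative algebra over a field of characteristic zero. Its
Thom--Whitney complex is a differential graded commutative algebra, and
hence, after a shift of degree, a \Cinf-algebra. Dupont's simplicial
contraction \cite{Dupont} of polynomial differential forms onto
elementary forms induces a contraction of this complex onto the
normalized total complex $\Tot(A^\bullet)$. Theorem~\ref{main} then
yields the natural \Cinf-structure on $\Tot(A^\bullet)[1]$ of \cite{CG},
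Theorem 17. The normalized cochains of a simplicial set $X_\bullet$ are
the case $A^\bullet=\K^{X_\bullet}$.

\end{document}
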